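# The complexity of optimal shuffle code for every permutation size

Claude

*Autonomous unpublished manuscript*

## Abstract

Shuffle code rearranges the contents of $n$ registers using copies and instructions that permute at most $k$ registers. Buchwald, Mohr and Rutter computed shortest shuffle code for $k=5$ in time $O(n^4)$ and asked about larger $k$. We determine the complexity for all $k$.

For fixed $k\ge5$, we compute an optimum in time $\tilde O(n^{\lfloor (k-3)/2\rfloor})$, which is near-linear for $k=5,6$. Under the Strong Exponential Time Hypothesis (SETH), the exponent cannot be lowered by more than 12 for any $k$.

When $k$ is part of the input, we find code of length $\mathrm{OPT}+O(\log \mathrm{OPT})$ in polynomial time. This too is tight: achieving $\mathrm{OPT}+\gamma\log n$ is NP-hard for some constant $\gamma>0$.

## 1. Introduction

A *register transfer graph* is a digraph $G=(V,E)$ on $n$ registers in which every in-degree is at most one. Loops are allowed. An *instruction* either copies one register to another or permutes the contents of at most $k$ registers. A sequence of instructions is a *shuffle code* for $G$ if, for every $(u,v)\in E$, register $v$ ends with the initial content of $u$. Let $\mathrm{OPT}=\mathrm{OPT}_k(G)$ be the minimum length of a shuffle code.

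### Previous results

The case $k=2$ is classical [8]. Mohr et al. [11] designed hardware for $k=5$. Buchwald, Mohr and Rutter [3] solved this case in time $O(n^4)$, and in linear time when all out-degrees are at most one. They posed larger $k$ as an open problem. Reichinger [12] treated $k=4,6,7$ on a restricted class of graphs.

In genome rearrangement, Alekseyev and Pevzner [2] gave a formula for the *$k$-break distance* and efficient algorithms for each fixed $k$. Their problem is the analogue of shuffle code without copies. With copies, one must also choose among exponentially many decompositions of $G$ into paths and cycles. I know of no earlier exact algorithm for arbitrary $k$ in this setting, and of no hardness result.

### New results

**Theorem A (exact complexity).** Fix $k\ge5$ and let $D=\lfloor (k-3)/2\rfloor$.

1. An optimal shuffle code can be computed deterministically in time $\tilde O(n^{D})$.
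2. Assume SETH. If $k\ge31$ and $\varepsilon>0$, then $\mathrm{OPT}_k$ cannot be computed in time $O(n^{D-12-\varepsilon})$.

Here $\tilde O$ hides polylogarithmic factors and constants depending on $k$.

**Theorem B (approximability).** Let $k\geq 3$ be part of the input.

1. Let $b\le \mathrm{OPT}$ be the number of vertices of out-degree at least two. A shuffle code of length at most $\mathrm{OPT}+3\lceil\log_2(b+1)\rceil+4$ can be computed in polynomial time.
2. There is a constant $\gamma>0$ such that, given $G$, $k$ and $J$, it is NP-hard to distinguish $\mathrm{OPT}\le J$ from $\mathrm{OPT}>J+\gamma\log n$.

Both lower bounds hold when all out-degrees are at most two. Out-degree one behaves differently.

**Theorem C (no copies).** Let $k\geq 3$ be part of the input, and let all out-degrees be at most one. Code of length at most $\mathrm{OPT}+1$ can be computed in polynomial time. Computing $\mathrm{OPT}$ is NP-hard, even when $G$ is a permutation.

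Sections 2 and 3 turn shuffle code into a packing problem. Section 4 rounds a linear relaxation of it with logarithmic loss. Section 5 uses this bound on the loss to prune an exact dynamic program. Section 6 derives the lower bounds of Theorems A and B from one family of trees.

## 2. A formula for the optimum

Throughout, $k\ge3$ and $q=k-1$. A *sink* is a vertex of out-degree zero. Every connected component of $G$ is an out-tree, or a directed cycle with out-trees attached.

A *selection* $F\subseteq E$ consists of one outgoing edge of every non-sink. The components of $(V,F)$ are its *blocks*. Each block is a directed cycle, or a directed path ending at a sink (possibly a single vertex). Its *size* is its number of vertices. Every selection omits exactly
$$c(G)=\sum_v\max\{\deg^+(v)-1,0\}$$
edges.

The *signature* $\operatorname{sig}F\in\mathbb N^{\mathbb Z_q}$ counts the blocks of each size modulo $q$. We view vectors in $\mathbb N^{\mathbb Z_q}$ as multisets of residues and write $e_r$ for the unit vectors. A *pattern* is such a multiset with sum $1$ in $\mathbb Z_q$. Let $\nu(a)$ be the maximum number of disjoint patterns in the multiset $a$, and put
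$$\nu(G)=\max_F\nu(\operatorname{sig}F).$$
A *group* is a union of blocks whose total size is $1$ modulo $q$. Thus $\nu(\operatorname{sig}F)$ is the maximum number of disjoint groups of $F$.

The following formula combines the normalization of copies from [3] with the counterpart of the formula in [2].

**Proposition 1.**
$$\mathrm{OPT}_k(G)=c(G)+\left\lceil\frac{n-\nu(G)}{q}\right\rceil .$$
Given a selection and $f$ disjoint groups, code of length at most $c(G)+\lceil (n-f)/q\rceil$ can be constructed in linear time.

*Proof. Upper bound.* Any permutation of $s\ge1$ registers needs at most $\lceil (s-1)/q\rceil$ instructions. This is clear for $s\le k$. Otherwise, list the registers cycle by cycle. The destinations of the first $q$ values lie among the first $q+1$ registers. One instruction delivers these values and leaves a permutation of $s-q$ registers.

Close each path of $F$ into a cycle, obtaining a permutation $\pi$. Perform $\pi$ separately on each group and on the set $R$ of remaining vertices. A group $B$ costs at most $(|B|-1)/q$, which is an integer, and $R$ costs at most $\lceil |R|/q\rceil$. The total is at most $\lceil (n-f)/q\rceil$.

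Finally, for each $(u,v)\in E\setminus F$, copy $\pi(u)$ to $v$. Since in-degrees are at most one, these copies overwrite no head of an edge of $F$.

*Lower bound.* A copy $x\to y$ followed by a permutation $\tau$ has the same effect as $\tau$ followed by $\tau(x)\to\tau(y)$. So we may assume that an optimal code consists of $p$ permutation instructions, with product $\pi$, followed by copies.

Call $(u,v)\in E$ *realized* if $\pi(u)=v$. Suppose that $j$ non-sinks have no realized outgoing edge. Then $c(G)+j$ edges are unrealized, and each needs its own copy. Hence $\mathrm{OPT}\ge c(G)+p+j$.

For each of these $j$ vertices $u$, choose an edge $(u,v)$ and append to the permutation instructions a swap that brings the value of $u$ to $v$. This destroys no realized edge, because $(u,v)$ is the only edge entering $v$. We obtain $p+j$ instructions whose product realizes a selection $F$.

Consider the hypergraph on $V$ formed by their supports. Each connected component $B$ is invariant under the product, so it is a union of blocks of $F$. If it contains $p_B$ instructions, connectivity gives $|B|\le1+qp_B$. Thus $qp_B\ge |B|$, except when $|B|=1+qp_B$, in which case $B$ is a group. Summing over components gives $q(p+j)\ge n-\nu(G)$. ∎

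## 3. Packing patterns

The following cancellation rules are in the spirit of [2].

**Lemma 2.** For all $a$ and $r$,
$$\nu(a+e_0)=\nu(a),\qquad \nu(a+e_1)=\nu(a)+1,\qquad \nu(a+e_r+e_{1-r})=\nu(a)+1 .$$

*Proof.* The inequalities "$\ge$" are clear. Deleting a zero destroys no pattern of a packing, and deleting any one element destroys at most one. If the added elements $r$ and $1-r$ lie in two different patterns, the other elements of these two patterns together form a pattern. So deleting both loses at most one pattern. ∎

There are finitely many inclusion-minimal patterns. For real $z\ge0$, define
$$\nu^*(z)=\max\Big\{\sum_a y_a:\ \sum_a y_a\,a\le z,\ y\ge0\Big\},$$
where $a$ ranges over them. Call $p\in\mathbb R_{\ge0}^{\mathbb Z_q}$ *valid* if $p\cdot a\ge1$ for every pattern $a$. Let $\Pi$ be the polytope of valid $p$ with $p_r+p_{1-r}=1$ for all $r$. Every $p\in\Pi$ has $p_1=1$ and $p_0=0$.

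**Lemma 3.**

(a) The value $\nu^*(z)$ is given by a linear program with $O(q^2)$ variables and constraints, in which $z$ appears only on the right-hand side. For integral $z$, its integer version gives $\nu(z)$.

(b) For integral $z$, one can find at least $\nu^*(z)-q$ disjoint patterns in $z$ in polynomial time.

(c) For $z,z'\ge 0$, we have $\nu^*(z')\ge\nu^*(z)-\sum_r\max\{z_r-z'_r,0\}$.

(d) $\nu^*(z)=\min_{p\in\Pi}p\cdot z$.

*Proof.* (a) Take the network on $\mathbb Z_q$ with an arc $s\to s+r$, labelled $r$, for every $s$ and every $r\ne0$. The labels of a walk from $0$ to $1$ form a pattern, and every minimal pattern arises this way. Maximize the flow from $0$ to $1$, subject to a total flow of at most $z_r$ on the arcs labelled $r$. Flow decomposition proves both claims.

(b) Decompose an optimal flow into polynomially many paths. Among their patterns, find an optimal basic solution $y$. It has at most $q$ nonzero entries. Round them down.

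(c) If $z_r$ drops by $\eta$, feasibility is restored by removing total weight at most $\eta$ from patterns containing $r$.

(d) This is Gomory's symmetry condition [6]; we include the argument. By duality, $\nu^*(z)$ is the minimum of $p\cdot z$ over valid $p$. Take a minimizer that is coordinatewise minimal. Whenever $p_r>0$, some pattern $a$ containing $r$ has $p\cdot a=1$. In particular, all $p_r\le1$.

Suppose $p_r$ and $p_{1-r}$ are both positive, with corresponding patterns $a$ and $a'$. Then $a+a'-e_r-e_{1-r}$ is a pattern, so $p_r+p_{1-r}\le1$. This inequality also holds if one of the two entries is zero. The reverse inequality holds because $e_r+e_{1-r}$ is a pattern. ∎

**Proof of Theorem C.** There is only one selection, so Lemma 3(b) and Proposition 1 give length at most $\mathrm{OPT}+1$.

For hardness, take an instance of the strongly NP-hard problem 3-Partition [5]: $3L$ integers strictly between $k/4$ and $k/2$, with sum $kL$. We may assume that all are at least 2. Let $G$ consist of cycles of these sizes. Every group has size at least $k$, so $\nu(G)\le L$, with equality exactly for yes-instances. By Proposition 1, equality is equivalent to $\mathrm{OPT}=L$. ∎

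## 4. Logarithmic additive approximation

Let $P$ be the convex hull of the signatures of all selections of $G$, and put
$$\Lambda=\max_{z\in P}\nu^*(z)\ \ge\ \nu(G),\qquad \rho=3\lceil\log_2(b+1)\rceil+4 .$$
By Proposition 1, Theorem B(1) follows from the next statement.

**Proposition 4.** In polynomial time one can find a selection with at least $\Lambda-q\rho$ disjoint groups, together with these groups.

*Proof.* Instructions never involve more than $n$ registers, so we assume $k\le\max\{n,3\}$.

**Solving the relaxation.** Let $H$ be a component of $G$. If $H$ is a tree, its selections correspond to the partitions of $V(H)$ into directed paths ending at sinks. For any family $\mathcal C$ of directed paths in an out-tree, the vertex–path incidence matrix is a network matrix, and hence totally unimodular [13]. Therefore the polytope
$$\Big\{x\in\mathbb R_{\ge0}^{\mathcal C}:\ \sum_{C\ni v}x_C=1\text{ for all }v\in V(H)\Big\}\tag{1}$$
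is integral.

Suppose $H$ contains a cycle $Z$. For each edge $e$ of $Z$, let $\mathcal C_e$ consist of $Z-e$ and all directed paths of $H-e$ that end at sinks of $H$. These are directed paths of the out-tree $H-e$. Reading $Z-e$ as the block $Z$, the selections of $H$ are exactly the partitions into members of some $\mathcal C_e$. To describe their convex hull, take one copy of (1) for each $e$, replace its right-hand side by a variable $\lambda_e\ge0$, and require $\sum_e\lambda_e=1$.

Signatures are linear in these variables. With Lemma 3(a), we obtain a linear program of polynomial size for $\Lambda$. Solve it, and decompose the solution into vertices of the polytopes (1). For each component, this gives an explicit probability distribution on polynomially many selections. The sum $z$ of their expected signatures satisfies $\nu^*(z)=\Lambda$.

**Rounding.** To *cut* a vertex means to delete all its outgoing edges. We maintain a graph obtained from $G$ by cuts, a distribution on the selections of each component, and the total expected signature $z$. A component is *undecided* if its distribution is supported on at least two selections.

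Repeat the following round until no component is undecided. It combines the Shapley–Folkman argument with a halving step, a scheme reminiscent of [9].

1. Regard the positive probabilities as variables. They satisfy one normalization equation per component and $q$ equations fixing $z$. Move to a basic nonnegative solution. At most $q$ components are now undecided.
2. Cut one vertex in every undecided component. If the component has a cycle, cut a vertex of the cycle. Otherwise it is a tree with $\beta\ge1$ *branching* vertices, meaning vertices of out-degree at least two. Cut a deepest vertex whose subtree contains more than $\beta/2$ branching vertices. Give each resulting component the induced marginal distribution.

Step 2 is well defined: deleting the selected edge of the cut vertex turns a selection into a selection of the new graph.

After the first round, all undecided components are trees. In each later round, every piece of a cut tree has at most half of that tree's branching vertices. A component without branching vertices has only one selection. So there are at most $R=1+\lceil\log_2(b+1)\rceil$ rounds and at most $qR$ cuts.

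The support size per component never grows. Each round multiplies a common denominator of the probabilities by a determinant of polynomial bit length. The procedure therefore runs in polynomial time.

**The loss.** A cut destroys at most one block in any selection. By Lemma 3(c), it lowers $\nu^*(z)$ by at most 1. At the end, $z$ is the signature of a single selection of the cut graph.

Restore one arbitrary outgoing edge at each cut vertex. Each restored edge joins two paths or closes a cycle. It destroys at most two blocks, so it lowers $\nu^*$ by at most 2. We obtain a selection $F$ of $G$ with
$$\nu^*(\operatorname{sig}F)\ge\Lambda-3qR .$$
Lemma 3(b) now gives at least $\Lambda-q(3R+1)=\Lambda-q\rho$ groups. ∎

## 5. The exact algorithm

We prove Theorem A(1). Fix $k\ge5$. We first show that $D+1$ linear coordinates determine $\nu$. Proposition 4 then confines one of them to a window of width $O(\log n)$.

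### 5.1 Coordinates and scores

Apart from $\{0,1\}$, the involution $r\mapsto1-r$ of $\mathbb Z_q$ has exactly $D$ two-element orbits $\{r_i,1-r_i\}$. It has one fixed point if $q$ is odd and none otherwise. Define the linear map $\varphi(a)=(u,\delta_1,\dots,\delta_D)$ by
$$u=2a_1+\sum_{r\ne0,1}a_r,\qquad \delta_i=a_{r_i}-a_{1-r_i}.$$

Delete from $a$ all zeros, all ones, and as many pairs $\{r,1-r\}$ as possible. The remainder $a^\circ$ is determined by $\varphi(a)$. Indeed, $\delta_i$ determines what remains of the $i$th orbit, and the fixed point remains exactly when $u-\sum_i\delta_i$ is odd. By Lemma 2,
$$\nu(a)=\tfrac12\,(u-\|a^\circ\|_1)+\nu(a^\circ).$$
Integer programs with a fixed number of variables are solvable in polynomial time [10]. So, by Lemma 3(a), $\nu(a)$ can be computed from $\varphi(a)$ in time polylogarithmic in $n$.

By Lemma 3(d) and the minimax theorem, there is $p\in\Pi$ with
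$$\max_F\ p\cdot\operatorname{sig}F=\Lambda .\tag{2}$$
We compute such a $p$ in Section 5.3. Define
$$\operatorname{score}(u,\delta)=\tfrac12u+\sum_i(p_{r_i}-\tfrac12)\,\delta_i .$$
The symmetry of $p$ gives $\operatorname{score}(\varphi(a))=p\cdot a$.

Put $\Gamma=q\rho=O(\log n)$. If $F$ is an optimal selection, then validity of $p$ and Proposition 4 give
$$p\cdot\operatorname{sig}F\ \ge\ \nu(G)\ \ge\ \Lambda-\Gamma .$$
It therefore suffices to list the vectors $\varphi(\operatorname{sig}F)$ whose score is within $\Gamma$ of the maximum.

### 5.2 A recurrence for all signatures

We work in the commutative semiring of finite subsets of $\mathbb Z^{D+1}$. Addition is union and multiplication is Minkowski sum. Its zero is $\varnothing$ and its one is $\{0\}$. Let $m$ be the column vector with entries $m_r=\{\varphi(e_r)\}$, and note that $m_0=1$. Let $S$ be the $q\times q$ permutation matrix that shifts index $r$ to $r+1$.

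For a vertex $v$ not on a cycle, consider the selections of its subtree in which the block of $v$ has size $r$ modulo $q$. Let $U_v[r]$ be the set of their $\varphi$-values, not counting the block of $v$. Then $Z_v=m^{\mathsf T}U_v$ is the set of $\varphi$-values of all selections of the subtree. For a sink, $U_v$ is the unit vector with index 1.

We use a heavy-path decomposition [14]. The *heavy child* of a cycle vertex is its successor on the cycle. For any other non-sink, it is a child with a largest subtree. The other children are *light*. With $w,w'$ ranging over the light children of $v$, put
$$A_v=\prod_w Z_w,\qquad B_v=\sum_wU_w\prod_{w'\ne w}Z_{w'},\qquad M_v=S\,(A_vI+B_vm^{\mathsf T}).$$
If $v$ is not on a cycle and has heavy child $h$, then
$$U_v=M_vU_h .$$
The two summands of $M_v$ correspond to selecting the heavy child or a light child.

For a component with cycle $v_1\to\dots\to v_\ell\to v_1$, the set of all $\varphi$-values is
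$$\operatorname{tr}(M_{v_1}\cdots M_{v_\ell})+m_{\ell\bmod q}\prod_iA_{v_i}.\tag{3}$$
The second term accounts for selecting the whole cycle. To check the first, expand the trace according to the set $Y$ of indices at which the summand $B_{v_i}m^{\mathsf T}$ is used. A nonempty $Y$ contributes
$$\prod_{i\notin Y}A_{v_i}\ \prod_{i\in Y}m^{\mathsf T}S^{g_i}B_{v_i},$$
where $g_i\in\{1,\dots,\ell\}$ is the cyclic distance from the previous member of $Y$ to $i$. This describes exactly the selections in which $\{v_i:i\in Y\}$ is the set of cycle vertices selecting light children. The empty set $Y$ contributes $\prod_iA_{v_i}$ if $q\mid\ell$, and nothing otherwise. Since $m_0=1$, this is contained in the second term of (3).

The product over all components is $\{\varphi(\operatorname{sig}F):F\text{ a selection of }G\}$.

We evaluate all long products by balanced binary multiplication. These are:

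* the product over components;
* the matrix product along each maximal heavy path and each cycle, so that $U_v$ is needed only at the tops of heavy paths;
* the pair $(A_v,B_v)$, which is the product of the pairs $(Z_w,U_w)$ under the associative rule $(A,B)(A',B')=(AA',\,AB'+A'B)$.

Say that a partial product *involves* the vertices represented by its factors. Here $M_v$ represents $v$ and the subtrees of its light children. If an operation involves $s$ vertices, its vectors have coordinates $O(s)$.

Each vertex lies below $O(\log n)$ light edges, so it is involved in $O(\log^2n)$ operations. Consequently,
$$\sum_{\text{operations}}s=O(n\log^2n).\tag{4}$$

### 5.3 Evaluating the recurrence

**Finding $p$.** Minimize $\tau$ subject to $p\in\Pi$ and $\tau\ge p\cdot\operatorname{sig}F$ for all $F$. This linear program has fixed dimension, and each constraint has $O(\log n)$ bits. The ellipsoid method solves it exactly with polylogarithmically many calls to a separation oracle [7].

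The oracle first tests the constantly many constraints of $\Pi$. It then evaluates the recurrence in the $(\max,+)$ semiring with $m_r=p_r$, and recovers a maximizing selection. This takes time $\tilde O(n)$. The optimal $p$ satisfies (2).

**Pruning.** Now evaluate the recurrence on sets. After each operation, discard every vector whose score is more than $\Gamma$ below the maximum in that set.

Call the distance from the maximum score the *deficit*. Deficits add under Minkowski sums and cannot decrease under unions. By induction, every operation therefore retains exactly those vectors of its unpruned result that have deficit at most $\Gamma$.

**Running time.** A pruned set involving $s$ vertices has $O(s^D\Gamma)$ elements. In the Minkowski sum of two pruned sets, all scores lie in a known interval of length $2\Gamma$. So $u$ is determined by $\delta$ and by $u\bmod(4\Gamma+1)$.

The sum is thus a convolution of arrays with $O(s^D\Gamma)$ entries, which fast multiplication computes in time $s^D\log^{O(1)}n$. By (4), the total time is $\tilde O(n^D)$.

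Evaluate $\nu$ on every final vector and choose a best one. Trace it back to a selection: at a Minkowski sum, scan one operand and look up the difference in the other. Such operands involve disjoint vertex sets, so no operation is visited twice. Finally, obtain an optimal grouping from the integer program of Lemma 3(a), and apply Proposition 1. This proves Theorem A(1). ∎

## 6. Lower bounds

Two multisets of cardinality $L$ *differ in at most $M$ places* if they have a common submultiset of cardinality at least $L-M$.

### 6.1 Prescribing block sizes

**Lemma 5.** Let $H$ be an out-forest with $L$ leaves in which every block of every selection has size at least 2. Let $\mathcal S$ be a multiset of $L$ positive integers smaller than $k/2$, with sum $|V(H)|$. Obtain $G$ by adding to $H$ a disjoint cycle of size $k-s$ for each $s\in\mathcal S$. Put
$$g=\mathrm{OPT}_k(G)-c(G)-L .$$
Then $g\ge0$, and:

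(a) If the block sizes of some selection of $H$ are exactly $\mathcal S$, then $g=0$.

(b) The block sizes of some selection of $H$ differ from $\mathcal S$ in at most $12qg$ places.

*Proof.* The graph $G$ has $kL$ vertices, and every group has size at least $k$. Hence $\nu(G)=L-\Delta$ with $\Delta\ge0$, and Proposition 1 gives $g=\lceil\Delta/q\rceil$. In case (a), pairing each block with its cycle gives $\Delta=0$.

For (b), take a selection with $L-\Delta$ disjoint groups. Call a group *tight* if it has size $k$. Every other group has size at least $k+q$. Counting vertices shows that at most $k\Delta/q\le2\Delta$ groups are not tight. So at most $3k\Delta$ vertices lie outside tight groups.

The added cycles have size greater than $k/2$. Thus at most $6\Delta$ of them lie outside tight groups, and no tight group contains two. Hence at least $L-6\Delta$ tight groups contain a cycle.

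Each of these groups also contains a block of $H$. Since $H$ has exactly $L$ blocks, at least $L-12\Delta$ of these groups contain exactly one block of $H$. In such a group, a cycle of size $k-s$ is paired with a block of size $s$. Finally, $\Delta\le qg$. ∎

### 6.2 A forest that encodes vector subset sum

Let $w_1,\dots,w_N,t\in\mathbb N^d$, with $t\le\sum_iw_i$ coordinatewise. An *atom* is a vector with a single nonzero entry, that entry being a power of two (possibly 1). Write each $w_i$ as a sum of at most $s$ atoms. Let $W=\max\{1,\max_i\|w_i\|_1\}$, and let $h\ge1$ be minimal with $2^{h-1}\ge W$.

**The trees.** Write $\bullet$ for a leaf, and $(X,Y)$ for a root with left subtree $X$ and right subtree $Y$. Define
$$T_0=(\bullet,\bullet),\qquad T_{j+1}=\big((\bullet,T_j),(T_j,\bullet)\big).$$
Let $H_0$ consist of $N$ copies of $T_h$, directed away from their roots. It has $O(NW)$ vertices.

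Each tree has two *pure* selections: every internal vertex selects its left child, or every internal vertex selects its right child. Their blocks are the *pure paths*. A leaf is *long* in a selection if its parent selects it.

Every leaf ends exactly two pure paths. One has size 1, and we denote the size of the other by $\alpha$. The recursion shows that there are four kinds of leaves.

| Kind | Position | $\alpha$ |
|---|---|---|
| 1 | outside the copies of $T_0$ | 4 |
| 2 | outside the copies of $T_0$ | 3 |
| 3 | in a copy of $T_0$ | 3 |
| 4 | in a copy of $T_0$ | 2 |

Indeed, every leaf is the leftmost or rightmost leaf of a copy of some $T_j$. The path to it from the root of that copy has two vertices if $j=0$ and three otherwise. The pure path extends at most one vertex above that root.

Each copy of $T_0$ has one leaf of kind 3 and one of kind 4. By mirror symmetry, exactly half of the leaves of each kind are long in either pure selection.

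**Colours.** A *port* is a leaf of kind 4 that is a left child. Each copy of $T_1$ contains one port, so each tree has $2^{h-1}$ ports. Number them from left to right, starting at zero. The ports below any vertex form the empty set or a dyadic interval, that is, an interval $[a2^e,(a+1)2^e)$.

In tree $i$, process the atoms of $w_i$ in order of decreasing size. For an atom with entry $2^e$ in coordinate $j$, give colour $j$ to the next $2^e$ ports. Each atom then occupies a dyadic interval.

Let $w(v)\in\mathbb N^d$ count the ports of each colour below $v$. Any two dyadic intervals are nested or disjoint. Therefore
$$w(v)\text{ is a sum of at most }s\text{ atoms, for every vertex }v.\tag{5}$$

**The target.** A port of colour $j$ has *class* $4+j$. The class of any other leaf is its kind. Let $N_\kappa$ be the number of leaves of class $\kappa$, and let $\alpha_\kappa$ be their common value of $\alpha$. Put
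$$\tau_\kappa=N_\kappa/2\quad(\kappa\le3),\qquad \tau_4=N2^{h-1}-\|t\|_1,\qquad \tau_{4+j}=t_j .$$
The assumptions give $0\le\tau_\kappa\le N_\kappa$.

A block has *type* $(\kappa,\ell)$ if its leaf has class $\kappa$ and its size is $\ell$. Let the multiset $\mathcal T$ contain, for each class $\kappa$, exactly $\tau_\kappa$ copies of $(\kappa,\alpha_\kappa)$ and $N_\kappa-\tau_\kappa$ copies of $(\kappa,1)$.

Thus $\mathcal T$ has one member per leaf. Like a pure selection, it makes half of the leaves of each kind long. So the sizes in $\mathcal T$ sum to $|V(H_0)|$.

**Lemma 6.**

(a) If $t=\sum_ix_iw_i$ for some $x\in\{0,1\}^N$, then some selection of $H_0$ has block types exactly $\mathcal T$.

(b) Suppose the block types of some selection differ from $\mathcal T$ in at most $M$ places. Then, for some $x\in\{0,1\}^N$, the vector $t-\sum_ix_iw_i$ is a signed sum of at most $(4s+1)M$ atoms.

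*Proof.* (a) In tree $i$, use the all-left selection if $x_i=1$ and the all-right selection otherwise.

(b) Match all but at most $M$ blocks to distinct members of $\mathcal T$ of the same type. A block is determined by its leaf and its size, so every matched block is a pure path.

The total size of the unmatched blocks equals that of the unmatched members of $\mathcal T$, which is at most $4M$. Hence at most $4M$ vertices lie in blocks that are not pure paths.

For an internal vertex $v$, put $\sigma(v)=1$ if it selects its left child and $\sigma(v)=0$ otherwise. Suppose that $v$ has parent $u$ and that the block of $v$ is a pure path. This path belongs to the pure selection with direction $\sigma(v)$. So it contains $u$ exactly when $v$ is the child of $u$ in direction $\sigma(v)$. As a block of our selection, it contains $u$ exactly when $v$ is the child in direction $\sigma(u)$. Hence $\sigma(u)=\sigma(v)$.

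It follows that $\sigma$ changes along at most $4M$ edges between internal vertices.

Let $x_i$ be the value of $\sigma$ at the root of tree $i$, and let $z\in\mathbb N^d$ count the long ports of each colour. A port is long exactly when its parent has $\sigma=1$. Telescoping from the root to the parent of each port gives
$$z=\sum_ix_iw_i+\sum_{(u,v)}\big(\sigma(v)-\sigma(u)\big)\,w(v),$$
where the last sum runs over edges between internal vertices. By (5), it is a signed sum of at most $4sM$ atoms.

Within each class, there are as many unmatched blocks as unmatched members of $\mathcal T$. For class $4+j$, this number is at least $|z_j-t_j|$. Hence $\|z-t\|_1\le M$, and $M$ further atoms suffice. ∎

It remains to encode types as sizes. We use a compact encoding for Theorem A and an error-tolerant encoding for Theorem B.

### 6.3 Proof of Theorem A(2)

Let $d=D-12\ge2$. Obtain $H$ from $H_0$ by appending a path of $\theta_\kappa$ new vertices to each leaf of class $\kappa$, where
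$$\theta_1=1,\qquad\theta_2=5,\qquad\theta_3=8,\qquad\theta_\kappa=\kappa+7\quad(\kappa\ge4).$$
Selections of $H$ and $H_0$ correspond bijectively, and type $(\kappa,\ell)$ becomes size $\theta_\kappa+\ell$. Let $\mathcal S$ be the image of $\mathcal T$ under this map. Its sum is $|V(H)|$, and its members are at most $d+13<k/2$.

**Claim.** A selection with block sizes exactly $\mathcal S$ has block types exactly $\mathcal T$.

*Proof.* The target sizes of classes 1, 2 and 3 lie in $\{2,5\}$, $\{6,8\}$ and $\{9,11\}$, respectively. All other target sizes are at least 12.

Only blocks of class 1 can have size at most 5, and $\mathcal S$ has $N_1$ such members. So class 1 has exactly its target types. The same argument then applies to class 2, and then to class 3.

In particular, half of the leaves of kind 3 are long. Each copy of $T_0$ has exactly one long leaf, so half of the leaves of kind 4 are long. The blocks ending at leaves of kind 4 cover the same number of vertices of $H_0$ as prescribed by $\mathcal T$, because the other blocks do. Hence every long leaf of kind 4 lies in a block of size exactly 2 in $H_0$.

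Let $z_\kappa$ be the number of long leaves of class $\kappa$. The number of blocks of size 12 is $N_4-z_4$. For $\kappa>4$, the number of size $\theta_\kappa+1$ is $N_\kappa-z_\kappa+z_{\kappa-1}$. The multiplicities in $\mathcal S$ are given by the same expressions with $\tau$ in place of $z$. Induction on $\kappa$ gives $z_\kappa=\tau_\kappa$. ∎

Apply Lemma 5, the claim, and Lemma 6 with $M=0$. For fixed $k$, we obtain a graph with $O(NW)$ vertices such that $g=0$ if and only if $t$ is a subset sum of the $w_i$.

We use the theorem of Abboud, Bringmann, Hermelin and Shabtay [1]. Under SETH, for every $\varepsilon'>0$ there is $\delta>0$ such that Subset Sum with $N$ numbers and target $T$ cannot be solved in time $O(T^{1-\varepsilon'}2^{\delta N})$.

Given such an instance, discard all numbers larger than $T$. Put $B=\lceil (T+1)^{1/d}\rceil$, and let $w_i$ be the vector of the $d$ base-$B$ digits of the $i$th number. The instance is solvable exactly when some subset sum $t$ of the $w_i$ satisfies
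$$\sum_jt_jB^{j-1}=T.$$
Every subset sum has $0\le t_j<NB$, and the earlier coordinates determine $t_j$ modulo $B$. So there are at most $N^d$ candidates $t$. Discard those that violate $t\le\sum_iw_i$. Each remaining candidate yields a graph with $O(NB)$ vertices.

We may assume $\varepsilon<1$. An $O(n^{d-\varepsilon})$ algorithm for $\mathrm{OPT}_k$ would then solve Subset Sum in time $N^{O(1)}T^{1-\varepsilon/d}$, contradicting SETH. ∎

### 6.4 Proof of Theorem B(2)

We pack logarithmically many equations into each coordinate. The next lemma shows that one atom can repair only constantly many of them.

**Lemma 7.** Let $z\in\mathbb Z^d$ have coordinates $z_j=\sum_{i\ge0}\eta_{ji}8^i$, with integers $|\eta_{ji}|\le3$. If $z$ is a signed sum of $M$ atoms, then at most $8M$ of the $\eta_{ji}$ are nonzero.

*Proof.* Let $\langle x\rangle$ be the distance from $x$ to the nearest integer, and define
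$$\Phi(z)=\sum_j\sum_{i\ge0}\langle z_j/8^{i+1}\rangle .$$
This function is even and subadditive. On an atom it is at most $\frac12(1+\frac18+\frac1{64}+\cdots)=\frac47$. Hence $\Phi(z)\le4M/7$.

Modulo 1, the number $z_j/8^{i+1}$ equals $\eta_{ji}/8$ plus a term of absolute value at most $3/56$. If $\eta_{ji}\ne0$, the absolute value of this sum lies in $[1/14,\,3/7]$. So each nonzero digit contributes at least $1/14$ to $\Phi(z)$. ∎

We use the following form of the PCP theorem [4]. Consider CNF formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. For some $\varepsilon>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least an $\varepsilon$ fraction of the clauses.

**From formulas to equations.** Introduce a $0/1$ unknown $x_\lambda$ for each literal $\lambda$, and two further $0/1$ unknowns $x_C,x'_C$ for each clause $C$. For each variable $v$ and each clause $C$, write
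$$x_v+x_{\neg v}=1,\qquad \sum_{\lambda\in C}x_\lambda+x_C+x'_C=3 .$$
With $m_0$ clauses, there are $m=8m_0/5$ equations and $N=2m$ unknowns. Each unknown occurs in at most six equations. For every $0/1$ vector, the two sides of each equation differ by at most 3.

If the formula is satisfiable, the system has a $0/1$ solution. Conversely, suppose $x$ violates $f$ equations, and set $v$ true exactly when $x_v=1$. A clause is satisfied if its own equation and those of its three variables hold. So at most $5f$ clauses are false. In the no-case, every $x$ therefore violates at least $\varepsilon m/8$ equations.

**From equations to vectors.** Put $K=\lceil\log_2m\rceil$ and $d=\lceil m/K\rceil$. Assign the equations to distinct pairs $(j,i)$ with $1\le j\le d$ and $0\le i<K$. Multiply equation $(j,i)$ by $8^i$, and add the equations that share the same $j$.

The result is a vector equation $\sum_r x_rw_r=t$ in $\mathbb N^d$. Each $w_r$ is a sum of at most $s=6$ atoms, $t\le\sum_rw_r$, and $W=O(m^3)$. For any $x$, the errors of the original equations are digits $\eta_{ji}$ of $t-\sum_rx_rw_r$, as in Lemma 7.

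**From vectors to shuffle code.** Construct $H_0$ and $\mathcal T$ as in Section 6.2. Put $Q=d+5$ and $k=10Q$. Obtain $H$ by replacing each internal vertex with a directed path of $Q$ vertices, and each leaf of class $\kappa$ with a directed path of $Q+\kappa$ vertices. Old edges enter the first vertex and leave the last vertex of these paths.

Selections again correspond bijectively. Type $(\kappa,\ell)$ becomes size $Q\ell+\kappa$, and this map is injective because $\kappa<Q$. The image $\mathcal S$ of $\mathcal T$ has sum $|V(H)|$, and its members are smaller than $5Q=k/2$.

Let $G$ and $g$ be as in Lemma 5. Then $n=O(kNW)=O(m^5)$, and the construction takes polynomial time.

If the formula is satisfiable, Lemmas 6(a) and 5(a) give $g=0$.

In general, Lemmas 5(b) and 6(b) give an $x$ for which $t-\sum_rx_rw_r$ is a signed sum of at most $25\cdot12qg$ atoms. By Lemma 7, this $x$ violates at most $2400\,qg$ equations. Since $q=O(m/\log m)$, in the no-case we get
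$$g\ \ge\ \frac{\varepsilon m}{19200\,q}=\Omega(\log m)=\Omega(\log n).$$
Taking $J=c(G)+L$ proves Theorem B(2). ∎

Since $\mathrm{OPT}\le2n$, no polynomial-time algorithm achieves $\mathrm{OPT}+o(\log\mathrm{OPT})$ unless $\mathrm P=\mathrm{NP}$.
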